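\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{All ground states of random field systems in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm is given which finds the exact ground states of a random field
Ising system of $N$ spins for all field strengths $0<\Delta<\infty$,
including every jump field and the full degeneracy. For Gaussian fields its
expected running time is proved to be $N^{5/4+o(1)}$, in any dimension.
Earlier methods solve one maximum flow problem per jump and need time of
order at least $N^2$. The new algorithm interpolates between flows at
neighboring field strengths and repairs the result locally. For the repair
a local maximum flow algorithm with almost linear running time is developed.

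For every diluted antiferromagnet and every bimodal sample, a random bias of
size $N^{-2\omega}$ in the ordering field gives expected time
$N^{1+\omega+o(1)}$. On general graphs of bounded degree this trade-off is
optimal.

{\bf Keywords}: random systems, ground state calculation, parametric
minimum cut, graph theory.
\end{abstract}

\section{Introduction}

Much of what is known about the random field Ising model (RFIM) and the
diluted antiferromagnet in a field (DAFF) comes from exact ground states. At
a fixed field one maximum flow gives a ground state \cite{ogielski}. It also
gives a description of all ground states by a set of clusters and a relation
between them \cite{pq}.

In \cite{hartmann} Hartmann calculated this description for a whole range of
fields by locating the {\em jumps} at which it changes. His method used
about six ground state calculations per jump, which severely limited the
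number of Gaussian samples he could treat. Recursive intersection of energy
lines \cite{es} needs about two per jump. It was proposed for the RFIM in
\cite{as}, and related methods were used in \cite{frontera,machta}.

A Gaussian sample has on the order of $N$ jumps (section 5), so these
methods need at least quadratic time. With almost linear maximum flow
algorithms \cite{chen,det} they take $N^{2+o(1)}$, and the near-linear
algorithm announced in \cite{near} changes only the $o(1)$. The sweep of a
{\em uniform} field is much cheaper, because its ground states are nested
\cite{ggt,survey}. Under a change of the disorder strength they are not, and
we know of no earlier subquadratic bound for this problem.

We consider $N$ spins $\sigma_x=\pm1$ on any graph of bounded degree, with
$M=O(N)$ bonds and the Hamiltonian
\begin{equation}
H=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y-\Delta\sum_x b_x\sigma_x ,
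\qquad J>0 .
\end{equation}
The $\pm\Delta$-RFIM has $b_x=\pm1$. A DAFF on a bipartite lattice takes the
same form when the spins of one sublattice are reversed. Then the graph
consists of the occupied sites, $\Delta$ is the external field $B$, and
$b_x=\pm1$ on the two sublattices.

The input numbers $b_x$ are real numbers $\hat b_x$ rounded to multiples of
$1/K$, where $K$ is an integer with $N^9\le K\le N^{O(1)}$. The {\em
complete solution} of a sample is the list of its exact jump fields,
together with the description of all ground states at each jump and on each
interval between jumps. Each description lists its fixed up spins by their
difference from those of the preceding description. Our algorithm is
deterministic and always returns the complete solution. Only its running
time depends on the disorder.

\begin{theorem}\label{t1}
Let the $\hat b_x$ be independent standard Gaussian variables. Then the
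complete solution for $0<\Delta<\infty$ is calculated in expected time
$N^{5/4+o(1)}$. The same holds for any fixed absolutely continuous density
$p$ with exponentially bounded tails and $I=\int p'^2/p<\infty$.
\end{theorem}

\begin{theorem}\label{t2}
Fix $0<\omega\le1/2$. Let $b^0_x\in[-2,2]$ be arbitrary multiples of
$1/K_0$, where $K_0\le N$ divides $K$. Let $\hat b_x=b^0_x+t$ with one
number $t$ uniform in $[0,N^{-2\omega}]$. Then the complete solution is
calculated in expected time $N^{1+\omega+o(1)}$. For suitable graphs and
$b^0$ its expected length is $\Omega(N^{1+\omega})$.
\end{theorem}

Section 2 introduces flows which certify a ground state with a safety
margin. Section 3 gives the local flow algorithm, and section 4 uses it to
treat all fields. In section 5 we count the jumps and prove the two
theorems. The last section contains a summary and open questions. Throughout,
$N$ is large and $z_+=\max(z,0)$.

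\section{Calculation of a ground state with a margin}

Put $\lambda=J/\Delta$. A configuration is given by its set $S$ of up spins.
Let $U(S)$ be the number of unsatisfied bonds and $b(S)=\sum_{x\in S}b_x$.
With an auxiliary uniform field $h$ we define
\begin{equation}
w_h(\lambda,S)=b(S)-h|S|-\lambda U(S),\qquad
\phi_h(\lambda)=\max_S w_h(\lambda,S).
\end{equation}
Since $H=\mbox{const}-2\Delta w_0$, the ground states are the maximizers of
$w_0$. Each $\phi_h$ is convex and piecewise linear, with integer slopes in
$[-M,0]$. The jumps are the kinks of $\phi_0$ at $\lambda>0$, so there are
at most $M$ of them. A ground state at an interior point of a linear piece
is a ground state on the whole closed piece.

We need a standard monotonicity property. Let $b'_x>b_x$ for all $x$, and
let $S,S'$ be ground states for $b,b'$ at the same $\lambda$. Write $w,w'$
for the two functions $w_0$. From
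$U(S\cup S')+U(S\cap S')\le U(S)+U(S')$ we get
\[
w'(S\cup S')+w(S\cap S')\ge w'(S')+w(S)+(b'-b)(S\setminus S').
\]
Since $S$ and $S'$ are maximizers, this forces
\begin{equation}\label{mono}
S\subseteq S' .
\end{equation}

A {\em flow at $\lambda$} assigns numbers
$f_{xy}=-f_{yx}\in[-\lambda,\lambda]$ to the bonds. The {\em excess} of a
site is $e_x=b_x-\sum_yf_{xy}$. The arc $x\to y$ is {\em open} if
$f_{xy}<\lambda$, and a set is {\em closed} if no open arc leaves it.
Summing the excesses over $S$ gives
\begin{equation}\label{id}
w_h(\lambda,S)=\sum_{x\in S}(e_x-h)-\sum_{x\in S,\,y\notin S}(\lambda-f_{xy}).
\end{equation}

Let ${\cal N}_h(f)$ be the network with arc capacities $\lambda-f_{xy}$ and
supplies $e_x-h$, where a negative supply is a demand. Put
$G_h(f)=\sum_x(e_x-h)_+$. By (\ref{id}) the cut of ${\cal N}_h(f)$ with
source side $S$ has capacity $G_h(f)-w_h(\lambda,S)$. So the maximum flow
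has the value
\begin{equation}\label{gap}
G_h(f)-\phi_h(\lambda)\ge0 .
\end{equation}

A {\em $\delta$-certificate} at $\lambda$, for $\delta>0$, is a flow $f$
with two closed sets $P\subseteq Q$ such that
\begin{equation}
e_x\ge\delta\ \mbox{ on } P,\qquad
|e_x|\le\delta\ \mbox{ on } Z=Q\setminus P,\qquad
e_x\le-\delta\ \mbox{ outside } Q .
\end{equation}
For example, take the chain $b=(2,0,0,-2)$ of \cite{hartmann} at
$\lambda=1$. A unit flow along the chain has excesses $(1,0,0,-1)$. With
$P=\{1\}$ and $Q=\{1,2,3\}$ it is a $\delta$-certificate for all
$\delta\le1$.

By (\ref{id}), $P$ maximizes $w_\delta$ and $Q$ maximizes $w_{-\delta}$. By
(\ref{mono}), every ground state therefore satisfies $P\subseteq S\subseteq
Q$. So all ground states are obtained from the {\em reduced system}, in which
only the spins of $Z$ are free.

Here we use two known results. An integral maximum flow in a network with
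$m=O(N)$ arcs and integer capacities of size $N^{O(1)}$ can be found
deterministically in time $mN^{o(1)}$ \cite{det}. From it the description of
all minimum cuts follows in linear time \cite{pq}. Hence the reduced system
is solved in time $|Z|N^{o(1)}$. In particular this gives the smallest
ground state, which we call $S(\lambda)$.

Finally, for $|h|\le\delta$ equation (\ref{id}) with $S=P$ shows that
\begin{equation}\label{near}
G_h(f)\le w_h(\lambda,P)+(\delta-h)|Z|\le\phi_h(\lambda)+(\delta-h)|Z| .
\end{equation}

\section{Calculation of a local flow}

Outside $Z$ every site of a certificate can give or take some flow without
changing its orientation. We now show that a small correction can then be
found without reading the whole network.

\begin{lemma}\label{local}
Fix $0<\omega\le1/2$. Consider a network on the given graph with capacities
$c_{xy}\ge0$ and supplies $d_x$. Suppose that these numbers are multiples of
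$1/K'$ of modulus at most $K'=N^{O(1)}$, and that each can be looked up in
time $N^{o(1)}$. Let a list $W$ of sites be given such that
\begin{enumerate}
\item[(a)] $|d_x|\ge1$ for $x\notin W$,
\item[(b)] $c_{xy}=0$ whenever $x,y\notin W$ and $d_x>0>d_y$.
\end{enumerate}
Let $F$ be the maximum flow value. Then a maximum flow, in multiples of
$1/K'$ and touching $O(|W|+F+1)$ sites, can be calculated in time
$(|W|+F+N^\omega)N^{o(1)}$.
\end{lemma}

The idea of exploring a site only when it has absorbed enough flow is taken
from Orecchia and Zhu \cite{oz}, whose exact algorithm has exponent $3/2$.
We combine it with an interior point method. Inserting arcs with slightly
relaxed bounds is due to \cite{bls}. Using the flow of such a method to
trigger changes of the graph appears in \cite{solver,liu}.

We use the following deterministic data structure, the {\em solver}
(\cite{solver}, Definition 3.7 and Theorem 3.8; see also \cite{simpler}). It
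maintains a circulation $f$ on at most $m$ arcs $a$. The arcs carry lengths
$\tilde\ell_a>0$ and gradients $\tilde g_a$, with $\tilde\ell_a$,
$1/\tilde\ell_a$ and $|\tilde g_a|$ polynomially bounded in $m$. There are
parameters $q,\Gamma,\epsilon>0$ and a fixed factor
$1\le\gamma\le m^{o(1)}$. Write $\|D\|=\sum_a\tilde\ell_a|D_a|$. A call does
one of two things.
\begin{itemize}
\item It makes a {\em step}: it adds to $f$ a circulation $D$ with
$\tilde g\cdot D=-\Gamma$ and $\|D\|\le\Gamma/q$, and {\em reports} some
arcs with their flows. The flow on any other arc has changed by at most
$\epsilon/\tilde\ell_a$ since that arc was last reported or inserted. In $n$
steps at most $n\Gamma/(q\epsilon)$ arcs are reported.
\item It certifies that $\tilde g\cdot D\ge-\gamma q\|D\|$ for all
circulations $D$.
\end{itemize}
Reported arcs may be given new lengths and gradients, and new arcs may be
inserted with zero flow. The amortized time per call, report, update or
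insertion is $m^{o(1)}$. Initializing the solver or reading all of $f$ takes
$m^{1+o(1)}$.

\begin{proof}[Proof of Lemma \ref{local}]
We merge source and sink into one node $o$. A site with $d_x\neq0$ has a
{\em terminal arc} of capacity $|d_x|$, which leaves $o$ if $d_x>0$ and
enters $o$ otherwise. Flows become circulations. The value $v(f)$ is the
total flow on the arcs leaving $o$.

\medskip\noindent{\em The procedure.}
Some sites are {\em active}, at first those of $W$. The {\em explored
network} consists of the arcs with an active end and of the terminal arcs of
all neighbors of active sites. We guess a bound $m$ for its number of arcs,
starting with $m=\lceil N^\omega\rceil$. Whenever the bound is exceeded we
double $m$ and start again.

Put $\rho=1/(100mK')$. An explored arc has the two {\em slacks}
$s_a^+=c_a+\rho-f_a$ and $s_a^-=f_a+\rho$. Let
\[
\beta(s)=-\ln s+\frac{\rho}{s},\qquad
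\Psi=\sum_a\left[\beta(s_a^+)+\beta(s_a^-)\right],\qquad
\Phi=\Psi-\tau v(f).
\]
With $y(s)=-\beta'(s)=1/s+\rho/s^2$ we define
\[
\ell_a=y(s_a^+)+y(s_a^-),\qquad
g_a=\frac{\partial\Phi}{\partial f_a}
=y(s_a^+)-y(s_a^-)-\tau\,[a\mbox{ leaves }o].
\]
The solver stores the values $\tilde\ell_a,\tilde g_a$ at the flow
$\tilde f_a$ of the last report or insertion. We choose $q=1/(4\gamma)$,
$\epsilon=q/16$ and $\Gamma=q\epsilon$.

Starting from $f=0$, we run phases with $\tau=40,80,160,\dots$, ending with
the first $\tau\ge20mK'$. So $\tau\rho\le1$ throughout. Each phase
initializes the solver again, treats all arcs as reported, and makes steps
until the solver issues its certificate.

If the terminal arc of an inactive site is reported with $f_a\ge1/2$, the
site becomes active and the missing arcs are inserted. From then on the
lower slack of this terminal arc is defined as $s_a^-=f_a-1/4$, so its flow
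can never return below $1/4$.

\medskip\noindent{\em One step.}
Since $|y'|\le y^2$, the derivatives of $\ell_a$ and $g_a$ with respect to
$f_a$ have modulus at most $\ell_a^2$. So $1/\ell_a$ is $1$-Lipschitz. It is
also a lower bound for both slacks. During a step
$|f_a-\tilde f_a|\le2\epsilon/\tilde\ell_a$. Hence the slacks stay positive,
and
\begin{equation}\label{approx}
\tilde\ell_a/2\le\ell_a\le2\tilde\ell_a,\qquad
|g_a-\tilde g_a|\le8\epsilon\tilde\ell_a=q\tilde\ell_a/2 .
\end{equation}
Thus each step lowers $\Phi$ by at least $\Gamma/2$. The terminal arc of an
inactive site has $\tilde f_a<1/2$, hence $\tilde\ell_a\ge1$ and
$f_a\le3/4$.

\medskip\noindent{\em Size of the explored network.}
Let $F'\le F$ be the maximum flow value of the explored network with its
true capacities. The flow $f$ violates each true bound by less than $\rho$.
Evaluating $v$ on a minimum cut gives
\begin{equation}\label{upper}
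v(f)\le F'+m\rho .
\end{equation}
The terminal flows add up to $2v(f)$. All of them exceed $-\rho$, and those
of activated sites exceed $1/4$. So at most $8F+12m\rho\le8F+1$ sites outside
$W$ become active, and the doubling stops at $m=O(|W|+F+N^\omega)$.

\medskip\noindent{\em End of a phase.}
We claim that at the end of each phase
\begin{equation}\label{phase}
F-v(f)\le8m/\tau .
\end{equation}
Note that $F$ refers to the whole network. By (\ref{approx}) the solver's
certificate implies
\begin{equation}\label{stop}
\sum_a\left(g_aD_a+\ell_a|D_a|\right)\ge0
\end{equation}
for all circulations $D$ of the explored network.

Extend $f$ by zero to the whole network. Give each arc the residual
capacities $(c_a-f_a)_+$ forward and $(f_a)_+$ backward. Every source-sink
cut has residual capacity at least $F-v(f)$. So there is a residual flow of
value $R\ge F-v(f)$ which consists of simple paths from source to sink.

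We shorten each path as follows. End it at its first inactive site with
$d_x<0$, if there is one. Then begin it at the last inactive site with
$d_x>0$ of the remaining piece, if there is one. Join its ends to $o$ by
their terminal arcs. By (a) all interior sites of the shortened path are
active. By (b) it is not a single arc between two inactive sites. So it lies
in the explored network, and the shortened paths add up to a circulation $D$
with $v(D)=R$. For this $D$, (\ref{stop}) reads
\[
\tau R\le\sum_{D_a>0}2y(s_a^+)D_a+\sum_{D_a<0}2y(s_a^-)|D_a| .
\]

Terminal arcs are used only forward, so the modified lower slacks do not
occur here. On terminal arcs of inactive sites we have $s_a^+\ge1/4$ by (a),
so $y(s_a^+)\le5$. These arcs carry at most $2R$ together and contribute at
most $20R$. On all other arcs $D$ respects the residual capacities. If
$D_a\ne0$ there, the slack $s$ which occurs satisfies $s\ge|D_a|+\rho$, and
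the contribution is at most $2sy(s)\le4$. Therefore $\tau R\le4m+20R$. As
$\tau\ge40$, this proves (\ref{phase}).

\medskip\noindent{\em Running time.}
By (\ref{upper}), $\tau v$ grows by at most $40F+m$ during the first phase.
By (\ref{upper}) and (\ref{phase}) it grows by at most $17m$ during each of
the $O(\log N)$ later phases. Each inserted arc and each modified slack adds
$O(\log N)$ to $\Psi$. So after $n$ steps
\[
\Psi+n\Gamma/2\le O(F+m\log N).
\]
Every term of $\Psi$ is at least $-O(\log N)$. It follows that
$n\le(F+m)N^{o(1)}$, and the steps report at most $n$ arcs. It also follows
that $\rho/s\le N^{O(1)}$ for every slack $s$. Because $m\ge N^\omega$, all
lengths and gradients are polynomially bounded in $m$, as the solver
requires.

After the last phase, (\ref{upper}) and (\ref{phase}) give $F-F'<1/K'$. Both
values are multiples of $1/K'$, so $F'=F$. One exact maximum flow
calculation on the explored network now gives the required flow.
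\end{proof}

\section{Calculation of ground states for all field strengths}

Suppose that $\delta$-certificates $(f_i,P_i,Q_i)$, $i=1,2$, are known at
$\lambda_1<\lambda_2$, together with the list
\[
W=(Q_1\cup Q_2)\setminus(P_1\cap P_2).
\]
For $\lambda=(1-\alpha)\lambda_1+\alpha\lambda_2$ with $0\le\alpha\le1$, the
interpolation $f^\alpha=(1-\alpha)f_1+\alpha f_2$ is a flow at $\lambda$. We
spend half of the margin to repair it.

Put $h=\delta/2$. Let $\kappa$ be the largest vertical distance between
$\phi_h$ and its chord over $[\lambda_1,\lambda_2]$. The {\em load} of the
interval is
\begin{equation}\label{load}
A=1+|Z_1|+|Z_2|+\kappa/\delta .
\end{equation}

\begin{lemma}[refinement]\label{refine}
For any such $\lambda$, a $\delta/2$-certificate can be calculated in time
$(A+N^\omega)N^{o(1)}$, provided that all numbers are of size $N^{O(1)}$ and
have a common denominator of that size. Its flow differs from $f^\alpha$
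only within a list $X\supseteq W$ of $O(A)$ sites. Outside $X$ its sets
$P,Q$ agree with $P_1,Q_1$.
\end{lemma}

\begin{proof}
$G_h$ is convex in $f$, so (\ref{near}) gives
\begin{equation}\label{conv}
G_h(f^\alpha)\le(1-\alpha)G_h(f_1)+\alpha G_h(f_2)
\le\phi_h(\lambda)+\kappa+h(|Z_1|+|Z_2|).
\end{equation}
By (\ref{gap}) the maximum flow of ${\cal N}_h(f^\alpha)$ has value $O(hA)$.

Next we bound $|W|$. A site of $W\setminus(Z_1\cup Z_2)$ has $e_x-h\ge h$ at
one end of the interval and $e_x-h\le-3h$ at the other. For $\alpha=1/2$ it
therefore contributes at least $h/2$ to the difference between the two sides
of the first inequality in (\ref{conv}). By (\ref{gap}) and the second
inequality this difference is $O(hA)$. So $|W|=O(A)$.

Outside $W$ the excess of $f^\alpha$ is at least $2h$ on $P_1\cap P_2$ and at
most $-2h$ elsewhere. An arc from a site of the first kind to one of the
second kind is saturated in $f_1$ and in $f_2$, hence in $f^\alpha$. So
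Lemma \ref{local} applies to ${\cal N}_h(f^\alpha)$, measured in units of
$h$. Add the maximum flow to $f^\alpha$ and call the result $f'$. Let $X'$
consist of $W$ and the touched sites. Then $|X'|=O(A)$.

Let $P$ be the set of sites reachable along open arcs of $f'$ from
$\{x:e_x>h\}$. It is closed, and $e_x\le h$ outside $P$. Since no augmenting
path is left, $e_x\ge h$ on $P$. Only sites of $X'$ can have $e_x=h$, so $P$
is found by a search on $X'$ and its neighbors.

Now apply Lemma \ref{local} to ${\cal N}_{-h}(f')$ with the list $X'$.
Conditions (a) and (b) hold as before. The cut $P$ has capacity
$\sum_{x\notin P}(e_x+h)_+\le2h|X'|$, so again $O(A)$ sites are touched. We
add them to $X'$ and obtain $X$.

The set $P$ is closed and contains no demand, so the second flow neither
starts in $P$ nor crosses its boundary. Outside $P$ it moves the excesses
towards $-h$. So $P$ keeps its properties when this flow is added. Let $Q$
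be the set which is then reachable from $\{x:e_x>-h\}$. It is closed and
contains $P$, with $e_x\ge-h$ on $Q$ and $e_x\le-h$ outside. It is found by
a search on $X$ and its neighbors. This is the required certificate.
\end{proof}

We now apply the lemma recursively. If some $|b_x|$ exceeds $\ln^2N$ we use
the {\em fallback}, which is the method of \cite{es} with $O(M)$ maximum
flows on the whole sample. Otherwise let $\Lambda$ be the smallest power of
two above $N\ln^2N$. For $\lambda>\sum_x|b_x|$ all ground states have $U=0$,
so all jumps lie below $\Lambda$. The {\em start intervals} are
$[0,1],[1,2],[2,4],\dots,[\Lambda/2,\Lambda]$.

Choose powers of two $\theta$ and $2^{k^*}$ with
\begin{equation}
N^{-\omega}/2<\theta\le N^{-\omega},\qquad N^8\le2^{k^*}<2N^8 ,
\end{equation}
where $\omega=1/4$ for Theorem \ref{t1}. At depth $k$ the margin is
$\delta_k=\theta2^{-k}$. Note that $\delta_{k^*}>1/K$. With
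$S_i=S(\lambda_i)$ the algorithm reads as follows.

\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
{\bf algorithm} complete solution\\
\> {\bf for} each start interval $[\lambda_1,\lambda_2]$\\
\>\> calculate $\theta$-certificates at both ends\\
\>\> scan($\lambda_1,\lambda_2,0$)\\[1ex]
{\bf procedure} scan($\lambda_1,\lambda_2,k$)
\quad /* $\delta_k$-certificates at both ends */\\
\> {\bf if} $U(S_1)=U(S_2)$ {\bf then return}\\
\> {\bf if} $k<k^*$ {\bf then}\\
\>\> $\lambda\leftarrow(\lambda_1+\lambda_2)/2$\\
\>\> refine at $\lambda_1$, at $\lambda$ and at $\lambda_2$\\
\>\> scan($\lambda_1,\lambda,k+1$); scan($\lambda,\lambda_2,k+1$)\\
\> {\bf else}\\
\>\> $\lambda^*\leftarrow[b(S_1)-b(S_2)]/[U(S_1)-U(S_2)]$\\
\>\> refine at $\lambda^*$\\
\>\> {\bf if} $S_1$ is a ground state at $\lambda^*$ {\bf then} record $\lambda^*$\\
\>\> {\bf else} stop and use the fallback
\end{tabbing}

The expression for $\lambda^*$ is the jump formula of \cite{hartmann}. It
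gives the crossing point of the lines $w_0(\cdot,S_1)$ and $w_0(\cdot,S_2)$,
which lies in $[\lambda_1,\lambda_2]$.

To check correctness, suppose that the fallback is not used. The intervals
which are not divided further cover $[0,\Lambda]$. On each of them, by
convexity, $\phi_0$ is the maximum of the two lines. At a common end
$\lambda$ of two such intervals, $\phi_0$ follows the line of $S(\lambda)$
on both sides unless $\lambda$ was recorded. So the jumps are exactly the
positive recorded values.

The certificate at a jump gives all ground states there. The ground states
on the two adjacent intervals are among them, so they are found by solving
the same reduced system at one interior point of each interval. If there is
no jump, one calculation on the whole sample suffices.

Some remarks on the implementation are needed for the time bound.
\begin{itemize}
\item The first certificates are constructed as in Lemma \ref{refine}, with
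$h=\theta$, starting from the zero flow and using two maximum flows on the
whole sample.
\item Only these first flows are stored in full. For the others we store the
difference from the interpolation in a search tree. The flow on one bond is
evaluated by descending through the $O(\log N)$ levels. Each $Z$ is stored
explicitly. Outside $Z$ the sign of $e_x$ tells whether $x\in P$.
\item The lists $W$ of the two halves lie in the union of the three lists
$X$. Also $S(\lambda)$ differs from $S_1$ only within $X$. So the new lists,
the numbers $U(S(\lambda))$ and $b(S(\lambda))$, and the differences needed
for the output are all found by scanning these lists.
\item At depth $k$ all flows are multiples of $\delta_k/K$. The last
refinement, at $\lambda^*$, enlarges the denominator by a factor $N^{O(1)}$.
So the condition on the numbers in Lemma \ref{refine} holds.
\end{itemize}

\section{Results}

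\subsection*{Number of jumps}

First we verify that one full calculation per jump costs quadratic time.
Consider Gaussian fields on the cubic lattice, and a site $x$ with $3<b_x<4$
whose six neighbors all have $b_y<-6$. For $\lambda<1$ these neighbors are
down in every ground state. So $x$ flips at $\lambda=b_x/6$, which
corresponds to $1.5<\Delta/J<2$.

The expected number of such sites is at least a constant times $N$, while the
expected number of pairs of sites with equal $b_x$ is $O(N^2/K)$. Together
with the upper bound $M$, this shows that the expected number of jumps is
$\Theta(N)$. The exponent of the linear size, estimated as $2.91\pm0.03$ in
\cite{hartmann}, is thus asymptotically $3$.

\subsection*{Running time of the recursion}

Fix a start interval $[\lambda_0,\lambda_0+l]$ and a depth $k$. We bound the
sum of the loads (\ref{load}) of the intervals refined at this depth. There
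are at most $M$ of them, because $U(S(\lambda))$ drops across each.

The distance $\kappa$ is at most the length $l2^{-k}$ of the interval times
the increase of the slope of $\phi_h$ inside it. These increases add up to
at most $U(S)$, for a maximizer $S$ of $w_h(\lambda_0,\cdot)$. If
$\lambda_0=0$, then $lU(S)\le M$. Otherwise $l=\lambda_0$, and $\phi_h\ge0$
with $h>0$ gives $lU(S)\le\sum_x|b_x|$. Hence
\begin{equation}\label{sumk}
\E\sum\frac{\kappa}{\delta_k}\le\frac{M+\E\sum_x|b_x|}{\theta}
=O(N^{1+\omega}).
\end{equation}

Next we bound the sets $Z$. For fixed $\lambda$ let $n(u)$ be the size of
the smallest ground state for the unrounded fields $\hat b_x+u$. Since
$\delta_k>1/K$, (\ref{mono}) shows that every $\delta_k$-certificate at
$\lambda$ satisfies
\begin{equation}\label{sandwich}
|Z|\le n(2\delta_k)-n(-2\delta_k).
\end{equation}
The right side does not depend on any choice made by the algorithm.

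For Theorem \ref{t1} we shift the density instead of the fields, as in the
susceptibility bound of Schwartz and Soffer \cite{ss}. The variables
$p'(\hat b_x)/p(\hat b_x)$ are independent with mean $0$ and variance $I$,
and $0\le n\le N$. So the Cauchy--Schwarz inequality gives
\[
\left|\frac{d}{du}\E\,n(u)\right|
=\left|\E\left[n(u)\sum_x\frac{p'(\hat b_x)}{p(\hat b_x)}\right]\right|
\le\sqrt I\,N^{3/2}=\sqrt I\,N^{1+2\omega}.
\]
For Theorem \ref{t2}, $n(u)$ is a monotone function of $t+u$ with values in
$[0,N]$. So the integral of the right side of (\ref{sandwich}) over $t$ is
at most $4\delta_kN$, and the density of $t$ is $N^{2\omega}$.

In both cases the right side of (\ref{sandwich}) has mean
$O(\delta_kN^{1+2\omega})$. We sum over all $2^k+1$ possible ends, whether
or not they are visited, and obtain
\begin{equation}\label{sumz}
\E\sum(|Z_1|+|Z_2|)=O(\theta N^{1+2\omega})=O(N^{1+\omega}).
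\end{equation}
The choice of $\theta$ balances (\ref{sumk}) against (\ref{sumz}): a wide
margin keeps the repairs short, and a narrow one keeps $Z$ small.

There are $O(\log^2N)$ pairs of a start interval and a depth. So the
expected total load is $O(N^{1+\omega}\log^2N)$, and there are
$O(N\log^2N)$ refinements. By Lemma \ref{refine} the recursion and the output
take expected time $N^{1+\omega+o(1)}$.

\subsection*{Cost of the fallback}

Samples with some $|b_x|>\ln^2N$ contribute $o(1)$ to the expected time,
because the tails are exponentially bounded and the fallback is polynomial
in the input length. On all other samples the fallback takes $N^{2+o(1)}$.
It remains to show that it is called with probability at most $N^{-1+o(1)}$.

Suppose that it is called on $[\lambda_1,\lambda_2]$. This interval has
length at most $\xi=\Lambda2^{-k^*}=N^{-7+o(1)}$. The state
$S^*=S(\lambda^*)$ is strictly better than $S_1$ and $S_2$ at $\lambda^*$.
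Hence $U(S_1)>U(S^*)>U(S_2)$.

For Theorem \ref{t1} we use an isolation argument in the manner of
\cite{bv}. At $\lambda_1$ all three states are within
$\mu=\xi M\le N^{-6+o(1)}$ of the optimum. Three different configurations
show three different patterns on some pair of sites $x,y$. Two of these
patterns differ only at $x$, and two differ only at $y$.

Fix all fields except $b_x,b_y$. The best value of $w_0(\lambda_1,\cdot)$
with a given pattern is a constant plus the fields of the up spins of the
pattern. So $b_x$ lies within $\mu$ of one of two fixed numbers, and so does
$b_y$. The density is bounded, since $\sup p\le\int|p'|\le\sqrt I$. So this
event has probability $O((\mu+1/K)^2)$. There are fewer than $N^2$ pairs and
$N^{8+o(1)}$ possible values of $\lambda_1$. The total probability is
therefore at most $N^{-2+o(1)}$.

For Theorem \ref{t2} let $t'$ be the rounded value of $t$. The line of $S^*$
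crosses those of $S_1$ and $S_2$ at two different points of the interval.
Each has the form $(i/K_0+jt')/u$ with integers $i$, $|j|\le N$ and
$1\le u\le M$. Subtracting them gives integers $i'$ and $|j'|\le2NM$ with
\[
0<|i'+K_0j't'|\le K_0\xi M^2\le N^{-4+o(1)} .
\]
Thus $j'\neq0$. As $|t-t'|\le N^{-9}$, the number $K_0j't$ lies within
$N^{-4+o(1)}$ of an integer. For each $j'$ the values $t\in[0,1]$ with this
property have measure at most $N^{-4+o(1)}$. There are $O(N^2)$ values of
$j'$, and the density of $t$ is at most $N$. So the probability is at most
$N^{-1+o(1)}$.

This proves Theorem \ref{t1} and the time bound of Theorem \ref{t2}.

The proof also gives information about the ground states themselves. Unless
the fallback is called, all spins which flip appear in the lists scanned by
the algorithm. So for Gaussian fields the expected number of spin flips,
summed over all jumps in $0<\Delta<\infty$, is $O(N^{5/4}\log^2N)$.

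\subsection*{A system with many flips}

It remains to prove the last statement of Theorem \ref{t2}. Put
$r=\lfloor N^\omega/4\rfloor$, $K_0=2r$, $\nu=1/(2r)$ and
$z_j=1+(2j-1)\nu$ for $j=1,\dots,r$. Take a chain of $r\lfloor N/(5r)\rfloor$
spins with $b^0=0$, labelled periodically by $j=1,\dots,r$. To each spin with
label $j$ attach four leaves with the fields
\[
z_j-\nu,\qquad z_j+\nu,\qquad -z_j,\qquad -z_j .
\]
Any remaining spins are isolated.

Optimizing over a leaf with field $b$ adds $\max(-\lambda,\min(b,\lambda))$
to the field of its chain spin. Without bias a chain spin with label $j$
therefore feels the field
\[
\min(\lambda,z_j-\nu)+\min(\lambda,z_j+\nu)-2\min(\lambda,z_j)
=-(\nu-|\lambda-z_j|)_+ .
\]
The rounded bias $t'$ raises this by an amount between $t'$ and $5t'$. We
have $5rt'<\nu$, and $t'>0$ with probability $1-o(1)$.

At $\lambda=z_j\pm\nu$ all these fields are then positive, so the chain is
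up. At $\lambda=z_j$ any $r$ consecutive spins have total field at most
$5rt'-\nu<0$. So the whole chain has negative total field. Any shorter
segment has total field at most $5rt'<\lambda$, which cannot pay for a broken
bond. Hence the chain is down.

The whole chain thus reverses at least $2r$ times, and the complete solution
lists $\Omega(Nr)=\Omega(N^{1+\omega})$ flips. This completes the proof of
Theorem \ref{t2}.

\section{Conclusions}

All ground states of a Gaussian random field system, for all disorder
strengths, can be calculated exactly in expected time $N^{5/4+o(1)}$, compared
with $N^{2+o(1)}$ before. On the cubic lattice this is $N^{1/4+o(1)}$ per
jump, much less than the time needed to read the sample. The proof assumes
nothing about correlations and so includes the critical region.

For the DAFF and the $\pm\Delta$-RFIM the running time comes arbitrarily close
to linear under a random bias which vanishes as $N\to\infty$. At zero bias
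the algorithm is still exact for these two models, but we have proved no
speed-up. Their degenerate clusters belong to $Z$ however small the margin
is.

The lower bound concerns general graphs and the explicit listing of flips.
Whether $5/4$ can be lowered for Gaussian fields on a lattice remains open.
All bounds here are asymptotic, and the algorithm has not been implemented.
The factor $N^{o(1)}$ of the solver is large, so a practical version would
combine the recursion of section 4 with a simpler local flow routine.

\end{document}
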